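\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\A}{{\cal A}}
\newcommand{\HH}{{\cal H}}
\newcommand{\Id}{{\rm Id}}

\title{Approximating the Joint Law of the Periodogram\\ in Total Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spectral estimators are commonly designed on the premise that periodogram ordinates are independent exponential variables. For non-Gaussian data this has been justified for a fixed number of ordinates, or for one statistic at a time. We prove it in total variation, for a number $m$ of ordinates that can be almost as large as the sample size $n$. For a class of linear and nonlinear series with light tails, the distance is at most $m/n$ times a power of $\log n$, which is sharp up to logarithms. With $p$ moments it tends to zero for $m\le n^\kappa$, $\kappa<1-2/p$. The sample mean can be included. The result does not come from a central limit theorem for the Fourier transform, which can fail completely once $m\gg\sqrt n$. Under long or negative memory, the ordinates are close in total variation to those of the Gaussian series with the same spectrum. Hence every procedure based on these ordinates inherits its Gaussian limit theory. Examples are log-periodogram estimators of $f(0)$ and of the memory parameter, without pooling or tapering.
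\end{abstract}

\section{Introduction}

Much of frequency domain statistics rests on one working model. If $I$ is the periodogram, $f$ the spectral density and $w_j$ the Fourier frequencies, one acts as if
\begin{equation}\label{model}
I(w_j)=f(w_j)E_j,\qquad E_j \mbox{ i.i.d.\ Exponential with mean one.}
\end{equation}
This model underlies the test of Fisher (1929), the Whittle likelihood, and the bootstrap of Franke and H\"ardle (1992). It also underlies the log-periodogram regressions of Wahba (1980) and Geweke and Porter-Hudak (1983), and the local polynomial smoothers of Fan and Kreutzberger (1998). McElroy and Politis (2022) use it to estimate $f(0)$, the large-sample variance of the standardized mean, by fitting a quadratic to the lowest $m$ ordinates or to their logarithms.

The model is exact for Gaussian white noise. For other series, the basic question is how many ordinates can be treated in this way at once. The applications need many: $m$ is of order $n^{4/5}$ for local averaging, and $n^{8/9}$ for the local quadratic. They also need a strong mode of approximation, since logarithms, maxima and data-based bandwidths are not smooth functions of the data.

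The obvious approach is to show that the discrete Fourier transform at $m$ frequencies is nearly Gaussian in total variation. For skewed data this is false when $m\gg\sqrt n$. We show that the discrepancy lies in the phases, and that the moduli alone remain close to model (\ref{model}) until $m$ is within a logarithmic factor of $n$. The theorem covers arbitrary sets of frequencies and nonlinear dependence, and it has a version for $f(0)=\infty$ and $f(0)=0$.

Section \ref{s21} reviews earlier work, Section \ref{s22} states the theorem, and Section \ref{s23} shows that it is sharp up to logarithms. Section \ref{s3} contains the proof. Section \ref{s4} gives applications to frequencies near zero, and lists what remains open.

\section{The periodogram as regression data}

Let $X_1,\ldots,X_n$ be a stretch of a strictly stationary series with mean $\mu$, autocovariance $\gamma(k)$ and spectral density $f(w)=\sum_k\gamma(k)e^{ikw}$. Write $\bar X_n$ for the sample mean, $w_j=2\pi j/n$, and $I(w_j)=n^{-1}|\sum_{t=1}^nX_te^{itw_j}|^2$ for $0<j<n/2$. The total variation distance between the laws of two random vectors is $\TV$. We take $\{X_t\}$ to be a filtered noise, where the noise may itself be dependent.

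\medskip\noindent{\bf Assumption F.} $X_t=\mu+\sum_k\pi_ke_{t-k}$,  where
\[
\Psi(w)=\sum_k\pi_ke^{ikw}=(1-e^{iw})^{-d}\psi(w),\qquad |d|<1/2 .
\]
Here $\psi(w)=\sum_k\psi_ke^{ikw}$ has real coefficients, has no zeros, and $\sum_k|k||\psi_k|<\infty$.

\medskip\noindent{\bf Assumption N.} $Ee_t=0$, $E|e_t|^p<\infty$ for some $p>2$, and $e_t=V_t+\chi_tU_t$. The sequence $\{(V_t,\chi_t)\}$ is strictly stationary with $\beta$-mixing coefficients $\beta(k)\le Ce^{-ck}$, $\chi_t\in\{0,1\}$ and $P(\chi_t=1)>0$. The $U_t$ are i.i.d.\ uniform on some $[-h,h]$, $h>0$, and independent of $\{(V_t,\chi_t)\}$.

\begin{Remark}\rm
Some continuity is necessary, since a discrete law is at distance one from (\ref{model}). Given the moment conditions, Assumption N holds in each of the following cases.
\begin{enumerate}
\item[(a)] The $e_t$ are i.i.d.\ with a density that is bounded below on some interval. This gives linear processes, including ARMA and fractional ARIMA.
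\item[(b)] $e_t$ is any geometrically $\beta$-mixing signal plus independent noise of type (a).
\item[(c)] $e_t$ is a geometrically $\beta$-mixing Markov chain of order $k$, and $(e_{-k},\ldots,e_k)$ has a density that is bounded below on some box. This includes threshold autoregressions and ARCH models under the usual conditions.
\end{enumerate}
In (a) and (b) we split off a uniform component. In (c), toss a coin at each site, and call a site free if it shows heads while its $2k$ nearest neighbors show tails. Given the coins and the values at all other sites, the values at free sites are independent, and each has a law that depends only on its neighbors. With positive probability this law dominates a fixed multiple of a fixed uniform law. Let $\chi_t$ indicate a draw from that component. This is the splitting device of Nummelin (1978).
\end{Remark}

\subsection{Traditional approximations}\label{s21}

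For a fixed number of ordinates, (\ref{model}) holds in the limit under weak conditions; see Brillinger (1981), Lahiri (2003), and Shao and Wu (2007). For a growing number, the non-Gaussian results known to us each concern a particular type of statistic. Freedman and Lane (1980) and Chen and Hannan (1980) treat the empirical distribution of the ordinates, and Davis and Mikosch (1999) treat their maximum. Fa\"y, Moulines and Soulier (2002) treat additive functionals. Kreiss, Leucht and Paparoditis (2024) treat the maximal deviation of a lag-window estimator.

Results on the whole law are available for Gaussian series. Choudhuri, Ghosal and Roy (2004) prove contiguity to the Whittle measure, and Golubev, Nussbaum and Zhou (2010) prove asymptotic equivalence to a regression experiment. We know of no earlier approximation of the whole law for non-Gaussian series at the bandwidths used in estimation.

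\subsection{Approximation in total variation}\label{s22}

Let $S$ be any set of $m\ge1$ integers in $(0,n/2)$, and put
\[
I_S=(I(w_j))_{j\in S},\qquad \delta=m/n,\qquad d_-=\max(-d,0),\qquad \tau(B)=E\,e_0^2 1_{\{|e_0|>B\}} .
\]
A star denotes the same statistic computed from a Gaussian series with mean $\mu$ and spectral density $f$. Let $Z_0$ be standard normal and independent of the $E_j$.

\begin{theorem}\label{main}
There is an absolute constant $A$ such that, under Assumptions F and N, the following hold for all $n\ge n_0$, all $S$ and all $B\ge1$.
\begin{enumerate}
\item[(i)] For every $|d|<1/2$,
\[
\TV\big((\bar X_n,I_S),(\bar X_n^*,I_S^*)\big)\le(\log n)^A\Big\{B\delta^{1/2-d_-}+\sqrt{m\,\tau(B)}\Big\}.
\]
\item[(ii)] If $d=0$, then $(\bar X_n^*,I^*_S)$ in (i) may be replaced by $\big(\mu+\sqrt{f(0)/n}\,Z_0,\ (f(w_j)E_j)_{j\in S}\big)$. Moreover,
\[
\TV\big(I_S,(f(w_j)E_j)_{j\in S}\big)\le(\log n)^A\Big\{B^2\delta+\sqrt{m\,\tau(B)}\Big\}.
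\]
\end{enumerate}
The number $n_0$ depends only on $d$, $p$, $h$, the mixing constants, upper bounds for $E|e_0|^p$ and $\sum(1+|k|)|\psi_k|$, and lower bounds for $P(\chi_0=1)$ and $\min|\psi|$.
\end{theorem}

\begin{corollary}\label{range}
Let Assumptions F and N hold.
\begin{enumerate}
\item[(i)] Suppose $E\exp(|e_0|^\alpha)<\infty$ for some $\alpha>0$. For some $A'$ depending on $\alpha$ and $d$, the distances in Theorem \ref{main} tend to zero when $m\le n/(\log n)^{A'}$. If $d=0$, the last of them is at most $(m/n)(\log n)^{A'}$ for large $n$.
\item[(ii)] The distances tend to zero when $m=O(n^\kappa)$, $\kappa<1$, and $p>2+2\kappa/\{(1-\kappa)(1-2d_-)\}$. For $d\ge0$ this condition is $\kappa<1-2/p$.
\end{enumerate}
\end{corollary}

\paragraph{Proof of Corollary \ref{range}.}
In (i) take $B=(\log n)^{2/\alpha}$. In (ii) take $B=n^{(1-\kappa)(1/2-d_-)-\epsilon}$ with $\epsilon>0$ small, and use $\tau(B)\le B^{2-p}E|e_0|^p$. \quad q.e.d.

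\subsection{Limits of the approximation}\label{s23}

\begin{proposition}\label{lower}
Let the $X_t$ be i.i.d.\ and bounded, with mean zero, variance one, and third and fourth cumulants $\kappa_3$ and $\kappa_4$. There are constants $c,C>0$ such that:
\begin{enumerate}
\item[(i)] If $\kappa_4\ne0$, then $\TV(I_S,(E_j)_{j\in S})\ge c\,\delta/\log^2(1/\delta)$.
\item[(ii)] If $\kappa_3\ne0$, then $\TV((\sqrt n\bar X_n,I_S),(Z_0,(E_j)_{j\in S}))\ge c\sqrt\delta/\log^2(1/\delta)$.
\item[(iii)] If $\kappa_3\neq0$, then the vector of discrete Fourier transforms at $w_1,\ldots,w_m$ is at distance at least $1-Cn/m^2$ from its Gaussian counterpart.
\end{enumerate}
\end{proposition}

Thus both powers of $\delta$ in Theorem \ref{main}(ii) are optimal, and the approximation fails in general unless $m=o(n)$. By (iii), the Fourier transform itself can be asymptotically singular to the Gaussian law throughout the range $m\gg\sqrt n$.

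\paragraph{Proof of Proposition \ref{lower}.}
Let $X=(X_1,\ldots,X_n)'$, and let $P$ be the orthogonal projection on the sines and cosines with frequencies in $S$. Then $P_{tt}=2\delta$ and $P$ annihilates constants. Put
\[
T=m^{-1/2}\sum_{j\in S}(I(w_j)-1)=(X'PX-2m)/(2\sqrt m).
\]
Direct calculation gives $ET^2=1+\kappa_4\delta$ and $E(\sqrt n\bar X_nT)=\kappa_3\sqrt\delta$, while Gaussian data give $1$ and $0$. Under both laws $T$ and $\sqrt n\bar X_n$ have tails at most $2e^{-cx}$, by Hoeffding's inequality and the Hanson--Wright inequality (Rudelson and Vershynin, 2013). Hence, if $\Delta$ is the relevant distance, the two values of the moment differ by at most $2x^2\Delta+Ce^{-cx/2}$ for every $x>0$. Taking $x$ to be a large multiple of $\log(1/\delta)$ gives (i) and (ii).

For (iii), let $S=\{1,\ldots,m\}$, $m\ge2$, and $Q=\sum_t(PX)_t^3=\sum_{u,v,x}\Theta_{uvx}X_uX_vX_x$, where $\Theta_{uvx}=\sum_tP_{tu}P_{tv}P_{tx}$. Then $EQ=\kappa_3q$, with $q=\sum_{t,u}P_{tu}^3=\sum\Theta_{uvx}^2$. The number $nq$ counts the triples from $\pm S$ whose sum is $0$ modulo $n$, so $q\ge cm^2/n$. Since $\sum_u\Theta_{uuv}=\sum_tP_{tt}P_{tv}=0$,
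\[
Q=\sum_{u,v,x\ \rm distinct}\Theta_{uvx}X_uX_vX_x+3\sum_{u\ne v}\Theta_{uuv}(X_u^2-1)X_v+\sum_u\Theta_{uuu}(X_u^3-3X_u).
\]
By orthogonality ${\rm Var}\,Q\le Cq$, for Gaussian data as well. Chebyshev's inequality shows that the event $|Q|>|\kappa_3|q/2$ separates the two laws up to an error $C/q$. \quad q.e.d.

\section{Asymptotic analysis}\label{s3}

We interpolate between the Fourier transform and its Gaussian counterpart, and expand in cumulants. The leading term involves the third cumulant tensor, whose norm can be as large as $m/\sqrt n$. However, a function of the periodogram does not change when the phase at one frequency is rotated. This yields an identity that replaces the leading term by terms that are smaller by a factor of about $\sqrt\delta$. After about $\log n$ repetitions, only terms with paired frequencies matter, and these are few.

Cumulant expansions of this kind go back to Barbour (1986) and Khorunzhy, Khoruzhenko and Pastur (1996). The use of an empty layer to handle dependence is from Erd\H os, Kr\"uger and Schr\"oder (2019). Repeated expansion of unpaired indices is used for random matrices by Schnelli and Xu (2022). Integration by parts on a split-off component follows Bally and Caramellino (2016).

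Throughout this section $n$ is large, and $C,c>0$ depend only on the quantities listed in Theorem \ref{main}. Put
\[
L=\lceil\log n\rceil,\qquad K=L^3,\qquad \ell=L^5,\qquad \theta=\delta^{1/2-d_-}.
\]
The symbol $\Lambda$ stands for a power of $L$ with an absolute exponent. The exponent may change from line to line, but only finitely many values occur and none depends on $A$. The theorem is trivial unless $B\theta\le(\log n)^{-A/2}$. Taking $A$ large, we may therefore assume that
\begin{equation}\label{small}
\Lambda B\theta\le1/L\quad\mbox{for every $\Lambda$ that occurs below.}
\end{equation}
In particular $B\le\sqrt n$. For a matrix or tensor, $\|\cdot\|$ is the Euclidean norm of its entries. We use four standard facts.

\begin{enumerate}
\item[(F1)] If $\Sigma\ge\lambda\,\Id$, then $\TV(N(x,\Sigma),N(x',\Sigma'))\le\lambda^{-1/2}|x-x'|+2\lambda^{-1}\|\Sigma-\Sigma'\|$; see Devroye, Mehrabian and Reddad (2018).
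\item[(F2)] If $|F|\le1$ and $G$ is Gaussian with covariance at least $\lambda\,\Id$, then $\|\nabla_x^DEF(x+G)\|\le\sqrt{D!}\,\lambda^{-D/2}$. This is Bessel's inequality for the Hermite expansion, applied to an independent $N(0,\lambda\Id)$ summand of $G$.
\item[(F3)] The joint law of $q$ stretches of a $\beta$-mixing sequence, separated by gaps of at least $\ell$, is within $q\beta(\ell)$ of the product of their laws.
\item[(F4)] Let $A_i$ be independent centered symmetric $q\times q$ matrices with $\|A_i\|_{\rm op}\le R$ and $\|\sum EA_i^2\|_{\rm op}\le v$. Then $P(\|\sum A_i\|_{\rm op}\ge x)\le2q\exp\{-x^2/(2v+2Rx/3)\}$; see Tropp (2012).
\end{enumerate}

\subsection{Reduction to a conditionally Gaussian sum}

Let $\A=S\cup(-S)$, with $0$ added if the sample mean is to be included. Then $|\A|\le3m$, and the elements of $\A$ are distinct modulo $n$. Let $\HH$ be the real Euclidean space of vectors $y\in\mathbb C^\A$ with $y_{-j}=\bar y_j$, with $|y|^2=\sum_{j\in\A}|y_j|^2$. Put $\Psi_j=\Psi(w_j)$ for $j\ne0$, and $\Psi_0=n^d\psi(0)$. Define $Y^X\in\HH$ by
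\[
Y^X_j=\frac{1}{\sqrt n\,\Psi_j}\sum_{u=1}^n(X_u-\mu)e^{iuw_j}=\sum_{t\in\mathbb Z}v_{jt}e_t,\qquad v_{jt}=\frac{1}{\sqrt n\,\Psi_j}\sum_{u=1}^n\pi_{u-t}e^{iuw_j},
\]
and let $Y^*$ be its Gaussian counterpart. Write $v_t=(v_{jt})_{j\in\A}\in\HH$. Without the filter we would have $v^\circ_{jt}=n^{-1/2}e^{itw_j}1_{\{1\le t\le n\}}$, for which $\sum_tv_t^\circ\otimes v_t^\circ=\Id$.

\begin{lemma}\label{coef}
Let $\eta^2=C\delta$ if $d=0$, and $\eta^2=CL$ otherwise. Then
\[
|v_t|\le\Lambda\theta,\qquad\sum_t|v_t-v_t^\circ|^2\le\eta^2,\qquad c\,\Id\le\sum_tv_t\otimes v_t\le\Lambda\,\Id .
\]
\end{lemma}

\paragraph{Proof of Lemma \ref{coef}.}
Distances between frequencies are taken on the circle. Let $D_n(x)=\sum_{u=1}^ne^{iux}$, so that $|D_n(x)|\le\min(n,\pi/|x|)$, and let $\omega_j=\max(|w_j|,1/n)$. We have
\[
v_{jt}=\frac1{2\pi\sqrt n}\int_{-\pi}^\pi\frac{\Psi(\lambda)}{\Psi_j}D_n(w_j-\lambda)e^{it\lambda}d\lambda,\qquad\Big|\frac{\Psi(\lambda)}{\Psi_j}\Big|\asymp\Big|\frac\lambda{\omega_j}\Big|^{-d}.
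\]
Splitting the integral at $|\lambda|=\omega_j/2$ and $2\omega_j$ gives $|v_{jt}|\le CLn^{-1/2}\omega_j^{-d_-}$. The first claim follows because $\sum_{j\in\A}\omega_j^{-2d_-}\le Cn\delta^{1-2d_-}$.

By Parseval's identity,
\[
\sum_t|v_{jt}-v_{jt}^\circ|^2=\frac{1}{2\pi n}\int|\Psi(\lambda)/\Psi_j-1|^2|D_n(w_j-\lambda)|^2d\lambda .
\]
If $d=0$, then $\Psi$ is Lipschitz and this is at most $C/n$. In general $|\Psi'(\lambda)|\le C|\lambda|^{-d-1}$. So for $j\neq0$ we have $|\Psi(\lambda)/\Psi_j-1|\le C|\lambda-w_j|/\omega_j$ on the arc $|\lambda-w_j|\le|w_j|/2$. Off that arc, and everywhere if $j=0$, we have $|D_n(w_j-\lambda)|\le C/\max(|\lambda|,\omega_j)$. As $|2d|<1$, the display is at most $C/(n\omega_j)$. Summing over $j$ gives the second claim, and with it the upper bound in the third.

For the lower bound take $y\in\HH$, and put $P(\lambda)=n^{-1/2}\sum_j\bar y_j\Psi_j^{-1}D_n(w_j-\lambda)$. Then $\sum_t\langle y,v_t\rangle^2=(2\pi)^{-1}\int|P\Psi|^2$ and $|P(w_j)\Psi_j|^2=n|y_j|^2$. The de la Vall\'ee Poussin kernel $J$ reproduces $P$ and satisfies $|J(x)|\le Cn(1+n|x|)^{-2}$. By Cauchy--Schwarz,
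\[
n|y_j|^2\le C\int|P\Psi|^2|J(w_j-\lambda)|\,d\lambda\cdot\int|\lambda/\omega_j|^{2d}|J(w_j-\lambda)|\,d\lambda .
\]
The last integral is bounded because $|2d|<1$. Now sum over $j$, using $\sum_j|J(w_j-\lambda)|\le Cn$. \quad q.e.d.

\medskip
Assumption F gives $\sum_{|k|>x}\pi_k^2\le Cx^{-c}$. Hence there is a set $T=\{t:|t|\le n^C\}$ with $\sum_{t\notin T}|v_t|^2\le n^{-10}$. Lemma \ref{coef} remains true if $v_t$ is replaced by zero off $T$.

\begin{lemma}\label{reduce}
There is a mean zero sequence $\varepsilon_t=W_t+\sigma\xi_tZ_t$, depending on $n$, with the following properties. The sequence $\{(W_t,\xi_t)\}$ is stationary with mixing coefficients at most $\beta(k)$, and the $Z_t$ are i.i.d.\ $N(0,1)$ and independent of it. Also $\xi_t\in\{0,1\}$, $|W_t|\le CB$, $E|W_t|^p\le C$ and $\sigma^2=c/L$. Let $Y=\sum_{t\in T}v_t\varepsilon_t$, let $G\sim N(0,{\rm Cov}\,Y)$ and $G_0\sim N(0,\Id)$, and take these three vectors independent. Then:
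\begin{enumerate}
\item[(i)] ${\rm Cov}\,Y\ge\Id/\Lambda$. There is an event $\Omega$, determined by $\{\xi_t\}$, with $P(\Omega^c)\le e^{-c\ell}$, on which
\[
\sigma^2\sum_{t\in T\setminus N}\xi_t\,v_t\otimes v_t\ge\Id/\Lambda\quad\mbox{for every set $N$ with }|N|\le5K\ell .
\]
\item[(ii)] $\TV(Y^X,Y+n^{-2}G_0)+\TV(Y^*,G+n^{-2}G_0)\le\Lambda\sqrt{m\tau(B)}+1/n$.
\end{enumerate}
\end{lemma}

\paragraph{Proof of Lemma \ref{reduce}.}
Let $\nu$ be the convolution of $N(0,\sigma^2)$ with the uniform law on $[-h/2,h/2]$. Its density is at most $1/h$, so the law of $U_t$ dominates the restriction of $\nu/2$ to $[-h,h]$. That law is therefore within $\exp(-h^2/8\sigma^2)$ of $(\nu+\nu')/2$, for some symmetric probability measure $\nu'$ on $[-h,h]$. Take $\sigma^2=c/L$ with $c$ small. Independently over $t$, we can then couple $U_t$ with
\[
U_t'=U_t''+\sigma\chi_t'Z_t,\qquad P(U_t\ne U'_t)\le n^{-30}/|T| .
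\]
Here $|U''_t|\le h$, $\chi_t'$ is a fair Bernoulli variable, and $Z_t$ is independent of both. Let $V_t'$ be $V_t1_{\{|V_t|\le B+h\}}$ minus its mean. Put $\varepsilon_t=V'_t+\chi_tU'_t$ and $\xi_t=\chi_t\chi_t'$.

(i) By Lemma \ref{coef}, $E\sum_T\xi_tv_t\otimes v_t\ge c\,\Id$, which gives the bound on ${\rm Cov}\,Y$. Cut $T$ into consecutive stretches of length $\ell$. Let $A_i$ and $Q_i$ be the sums of $(\xi_t-E\xi_t)v_t\otimes v_t$ and of $v_t\otimes v_t$ over stretch $i$. Then $\|A_i\|_{\rm op}\le\Lambda\theta^2$ and $A_i^2\le\Lambda\theta^2Q_i$. Apply (F3) and (F4) to even and odd $i$ separately. By (\ref{small}), $\sum_T\xi_tv_t\otimes v_t\ge c\,\Id/2$ outside an event of probability $e^{-c\ell}$. Deleting $N$ changes this sum by at most $\Lambda\theta^2$ in operator norm.

(ii) We have $Y^X-Y=\zeta+\sum_Tv_t\chi_t(U_t-U_t')$, where $\zeta=\sum_Tv_t(V_t-V'_t)+\sum_{T^c}v_te_t$. The autocovariances of $V_t-V_t'$ are at most $C\tau(B)$ in modulus. By Davydov's inequality they are also at most $C\beta(k)^{1-2/p}$. Its spectral density is thus at most $\Lambda\tau(B)+n^{-10}$, while those of $e_t$ and $\varepsilon_t$ are at most $C$. Since $\sum|v_t|^2\le\Lambda m$, both $E|\zeta|^2$ and $E|Y^X-Y|^2$ are at most $\Lambda m\tau(B)+n^{-8}$.

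Outside an event of probability $n^{-30}$, $Y^X=Y+\zeta$. The variables $(Z_t)_{t\in T}$ are independent of $(\zeta,\{W_t\},\{\xi_t\})$. Given the latter, $Y$ is Gaussian, with covariance at least $\Id/\Lambda$ on $\Omega$. So (F1), applied conditionally, bounds the first distance. It also bounds the second, because
\[
\|{\rm Cov}\,Y^X-{\rm Cov}\,Y\|\le\big(\|{\rm Cov}\,Y^X\|_{\rm op}^{1/2}+\|{\rm Cov}\,Y\|_{\rm op}^{1/2}\big)(E|Y^X-Y|^2)^{1/2},
\]
and both operator norms are at most $\Lambda$. \quad q.e.d.

\subsection{Expansion via cumulants}

From now on $v_t=0$ off $T$. Write $\kappa(t_1,\ldots,t_k)$ for the joint cumulant of $\varepsilon_{t_1},\ldots,\varepsilon_{t_k}$, where $2\le k\le K+1$. We have $(E|\varepsilon_0|^q)^{1/q}\le\Lambda B$ for $q\le4K$. The formula for cumulants in terms of moments gives
\[
|\kappa(t_1,\ldots,t_k)|\le k^kE|\varepsilon_0|^k\le\Lambda^kB^{k-2}.
\]
If the indices have diameter $x$, they contain a gap of at least $x/k$. The cumulant would vanish if the two sides of the gap were independent. So (F3) and Cauchy--Schwarz bound it by $(\Lambda B)^ke^{-cx/k}$. Let $u$ range over $\mathbb Z^{k-1}$ and put $|u|=\max_i|u_i|$. It follows that
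\begin{equation}\label{cumsum}
\sum_u(1+|u|)|\kappa(0,u)|\le\Lambda^kB^{k-2},\qquad\sum_{|u|>(K+1)\ell}|\kappa(0,u)|\le e^{-c\ell}.
\end{equation}

For $b\in\A^k$, let $C_k(b)$ be the joint cumulant of $Y_{b_1},\ldots,Y_{b_k}$, with no complex conjugation. Let ${\cal Z}_k$ be the set of $b\in\A^k$ with $b_1+\cdots+b_k\equiv0$ modulo $n$. Note that ${\cal Z}_2$ consists of the pairs $(j,-j)$.

\begin{lemma}\label{cum}
For $2\le k\le K+1$ we have $C_k(b)=n^{1-k/2}g_k(b)1_{\{b\in{\cal Z}_k\}}+R_k(b)$, where
\[
|g_k(b)|\le\Lambda^kB^{k-2},\qquad g_2(j,-j)=g_2(-j,j),\qquad\|R_k\|\le\Lambda\eta\,(\Lambda B\theta)^{k-2}.
\]
\end{lemma}

\paragraph{Proof of Lemma \ref{cum}.}
By stationarity, $C_k=\sum_u\kappa(0,u)\sum_tv_t\otimes v_{t+u_1}\otimes\cdots\otimes v_{t+u_{k-1}}$. Replace the factors $v$ by $v^\circ$ one at a time. For vectors $x_t$ and tensors $y_t$,
\[
\Big\|\sum_tx_t\otimes y_t\Big\|^2\le\Big\|\sum_tx_t\otimes x_t\Big\|_{\rm op}\sum_t\|y_t\|^2 .
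\]
Take for $x_t$ a factor that is not being replaced. By Lemma \ref{coef}, each replacement changes the inner sum by at most $\Lambda\eta(\Lambda\theta)^{k-2}$ in norm.

When all factors are $v^\circ$, entry $b$ of the inner sum is
\[
n^{1-k/2}\exp\Big(i\sum_{l=1}^{k-1}u_lw_{b_{l+1}}\Big)1_{\{b\in{\cal Z}_k\}},
\]
up to an end effect of at most $2|u|n^{-k/2}$. The tensor of end effects has norm at most $2|u|(3\delta)^{k/2}$. Now sum over $u$, using (\ref{cumsum}). Finally, $g_2(j,-j)$ is the spectral density of $\{\varepsilon_t\}$ at $w_j$, which is even in $j$. \quad q.e.d.

\medskip
Let ${\cal E}\subset\HH$ be a Borel set defined in terms of $(|y_j|)_{j\in S}$, and of $y_0$ if $0\in\A$. For $0\le s\le1$ put
\[
F(y)=P(y+n^{-2}G_0\in{\cal E}),\qquad Y^s=sY+\sqrt{1-s^2}\,G .
\]
The function $F$ is smooth. For each $j\in S$ it is invariant under $(y_j,y_{-j})\mapsto(e^{i\phi}y_j,e^{-i\phi}y_{-j})$.

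Let $\partial_j=\partial/\partial y_j$, $j\in\A$, be the Wirtinger derivatives, so that the derivative in direction $x\in\HH$ is $\sum_jx_j\partial_j$. They are a unitary transformation of orthonormal real partial derivatives. For $a\in\A^D$ put
\[
\partial_a=\partial_{a_1}\cdots\partial_{a_D},\qquad M(a)=E\,(\partial_aF)(Y^s),
\]
and write $(a,b)$ for concatenation. By (F2), $\|\nabla^DF\|\le\exp(CL^4)$ everywhere when $D\le2K$. Given $\{(W_t,\xi_t)\}$, the vector $Y^s$ is Gaussian, with covariance at least $\Id/\Lambda$ on $\Omega$. Since $\ell=L^5$, a conditional application of (F2) gives
\begin{equation}\label{bessel}
\Big(\sum_{a\in\A^D}|M(a)|^2\Big)^{1/2}\le\Lambda^D,\qquad1\le D\le2K .
\end{equation}

\begin{lemma}\label{expand}
For $j\in\A$ and $a\in\A^D$ with $D\le6L$,
\[
\Big|E\,Y_j\,(\partial_aF)(Y^s)-\sum_{k=1}^K\frac{s^k}{k!}\sum_{b\in\A^k}C_{k+1}(j,b)M(a,b)\Big|\le e^{-K}.
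\]
\end{lemma}

\paragraph{Proof of Lemma \ref{expand}.}
Regard $H=(\partial_aF)(Y^s)$ as a function of the $\varepsilon_u$ and of $G$. Fix $t\in T$, and let $N=\{u:|u-t|\le(K+1)\ell\}$. Define the linear functional
\[
{\cal D}(H)=E\,\varepsilon_tH-\sum_{k=1}^K\frac1{k!}\sum_{u\in N^k}\kappa(t,u)\,E\frac{\partial^kH}{\partial\varepsilon_{u_1}\cdots\partial\varepsilon_{u_k}} .
\]
It vanishes on polynomials of degree at most $K$ in $\varepsilon_N=(\varepsilon_u)_{u\in N}$, by the recursion between moments and cumulants. Let $H_K$ be the Taylor polynomial of $H$ of degree $K$ in $\varepsilon_N$, about zero. Its coefficients are functions of $G$ and $\varepsilon_{N^c}$, bounded by $\exp(CL^4)$.

Consider one term of $H_K$. It involves at most $K$ sites of $N$. So it misses one of the $K+1$ layers $\{u:i\ell<|u-t|\le(i+1)\ell\}$, $0\le i\le K$. Write the term as $PQ$, where $P$ is a monomial in the variables enclosed by that layer, and $Q$ depends only on $G$ and the variables beyond it.

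Suppose first that the enclosed stretch and the two outer stretches were independent. Cumulants joining $t$ to an outer site would then vanish, and derivatives at sites in the layer vanish in any case. We would get ${\cal D}(PQ)={\cal D}(P)\,EQ=0$. By (F3) and Cauchy--Schwarz, the true value differs from this by at most $\exp(CL^4-c\ell)$. There are at most $\Lambda^K$ terms, so $|{\cal D}(H_K)|\le e^{-c\ell}$.

Next consider a derivative of $H-H_K$ of order $k$ in $\varepsilon_N$, $0\le k\le K$. By Taylor's formula it is a sum of $|N|^{K+1-k}$ integrals over $\lambda\in[0,1]$, against a measure of mass at most one. Each integrand is a monomial of degree $K+1-k$ in $\varepsilon_N$, times a derivative of $H$ of order $K+1$ evaluated with $\lambda\varepsilon_N$ in place of $\varepsilon_N$.

Condition on $\{(W_u,\xi_u)\}$ and on $(Z_u)_{u\in N}$; this fixes $\varepsilon_N$. On $\Omega$, Lemma \ref{reduce}(i) and (F2) bound the conditional mean of that derivative of $H$ by $\Lambda^{D+K+1}\max_u|v_u|^{K+1}$. Off $\Omega$ it is at most $\exp(CL^4)$. The bounds on moments and cumulants now give
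\[
|{\cal D}(H-H_K)|\le\Lambda^DB(\Lambda B\theta)^{K+1}+e^{-c\ell}.
\]
By (\ref{small}), $|{\cal D}(H)|\le e^{-2K}$. By (\ref{cumsum}), extending the sums from $N^k$ to $\mathbb Z^k$ costs at most $e^{-c\ell}$. Finally, multiply by $v_{jt}$, sum over $t\in T$, and use $\partial/\partial\varepsilon_u=s\sum_{i\in\A}v_{iu}\partial_i$. \quad q.e.d.

\subsection{Cancellation via rotation of the phases}

For $j\in S$, let $q_j(a)$ be the number of entries of $a$ equal to $j$, minus the number equal to $-j$. Call $a$ {\it balanced} if $q_j(a)=0$ for all $j\in S$. Otherwise, let $j(a)$ be the smallest $j$ with $q_j(a)\ne0$. By Lemma \ref{cum} we can fix $\rho=\Lambda B/\sqrt n$ so that $n^{1-k/2}|g_k|\le\rho^{k-2}$ for $3\le k\le K+1$.

\begin{lemma}\label{rotate}
If $a\in\A^D$ is not balanced and $D<6L$, then
\[
|M(a)|\le\sum_{k=3}^{K+1}\rho^{k-2}\sum_{\substack{b\in{\cal Z}_k\\b_1=\pm j(a)}}|M(a,b)|+\sum_{k=2}^{K+1}\sum_{\substack{b\in\A^k\\b_1=\pm j(a)}}|R_k(b)||M(a,b)|+2e^{-K}.
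\]
\end{lemma}

\paragraph{Proof of Lemma \ref{rotate}.}
Let $j=j(a)$. Invariance of $F$ means that $y_j\partial_jF-y_{-j}\partial_{-j}F=0$. Apply $\partial_a$, evaluate at $Y^s$ and take expectations:
\begin{equation}\label{ward}
-q_j(a)M(a)=E\,Y^s_j\,(\partial_{(a,j)}F)(Y^s)-E\,Y^s_{-j}\,(\partial_{(a,-j)}F)(Y^s).
\end{equation}
Use Lemma \ref{expand} for the part $sY_j$ of $Y_j^s$, and Gaussian integration by parts for the part $\sqrt{1-s^2}\,G_j$. Up to $e^{-K}$, the first expectation equals
\[
\sum_{b\in\A^2,\ b_1=j}C_2(b)M(a,b)+\sum_{k=3}^{K+1}\frac{s^k}{(k-1)!}\sum_{b\in\A^k,\ b_1=j}C_k(b)M(a,b).
\]
The second is the same with $b_1=-j$. Insert Lemma \ref{cum}. The terms $g_2(j,-j)M(a,j,-j)$ and $g_2(-j,j)M(a,-j,j)$ cancel in (\ref{ward}). Bound the other terms by their moduli, and use $|q_j(a)|\ge1$. \quad q.e.d.

\medskip
Iterating Lemma \ref{rotate} produces tuples of a special form. A {\it block} is an element of some ${\cal Z}_k$ with $k\ge3$. A {\it chain} is a finite sequence of blocks in which every block after the first begins with a nonzero entry that equals, up to sign, an entry of an earlier block. The {\it type} of a chain is its list $(k_1,k_2,\ldots)$ of block lengths, and its {\it order} is $r=\sum_i(k_i-2)$. Its length $D=\sum_ik_i$ is at most $3r$, and there are fewer than $2^r$ types of order $r$. We regard chains of a given type as elements of $\A^D$.

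\begin{lemma}\label{count}
Fix a type of order $r$ and length $D\le2K$.
\begin{enumerate}
\item[(i)] At most $(\Lambda m)^r$ chains contain a given $j\in\A$. Hence there are at most $m(\Lambda m)^r$ chains.
\item[(ii)] At most $(\Lambda m)^r$ chains are balanced. If $0\notin\A$ and $r=1$, none is.
\end{enumerate}
\end{lemma}

\paragraph{Proof of Lemma \ref{count}.}
(i) Fix a position occupied by $j$. For each block after the first, fix the earlier position that its first entry copies, and the sign. There are at most $(2D)^r\le\Lambda^r$ choices. These links form a tree on the blocks. Visit the blocks along this tree, starting with the one that contains the position of $j$. On arrival at a block of length $k$, one entry is known and another is determined by the sum. So there are at most $|\A|^{k-2}$ ways to fill it.

(ii) Let $b=(b_1,\ldots,b_k)$ be the last block. Fix the earlier blocks and $b_1$, and suppose $b_1\neq0$. By (i), this can be done in at most $\Lambda^rm^{r-k+3}$ ways. If the chain is balanced, one of two cases occurs.

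In the first case $b_2$ is zero, or is the negative of an entry already fixed. This leaves at most $D|\A|^{k-3}$ choices for the rest of the block. In the second case $b_2=-b_i$ for some $i\ge3$. Then $k\ge4$, since otherwise the sum would force $b_1=0$. Now $b_i$ is determined by $b_2$, and an entry other than $b_1,b_2,b_i$ is determined by the sum. This leaves at most $k|\A|^{k-3}$ choices. The total is at most $(\Lambda m)^r$.

The value $b_1=0$ is possible only for a chain with one block, and then there are at most $|\A|^r$ such chains. Finally, a balanced tuple with no zeros has even length, whereas $r=1$ means $D=3$. \quad q.e.d.

\paragraph{Proof of Theorem \ref{main}.}
Let $\varphi(s)=EF(Y^s)$. For $0<s<1$,
\[
\varphi'(s)=\sum_{j\in\A}E\Big[\Big(Y_j-\frac{s}{\sqrt{1-s^2}}G_j\Big)(\partial_jF)(Y^s)\Big].
\]
Apply Lemma \ref{expand} to $Y_j$ and Gaussian integration by parts to $G_j$. The second cumulants cancel, because $Y$ and $G$ have the same covariance. By Lemma \ref{cum}, (\ref{bessel}) and (\ref{small}),
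\begin{equation}\label{start}
|\varphi'(s)|\le\sum_{k=3}^{K+1}\rho^{k-2}\sum_{a\in{\cal Z}_k}|M(a)|+\Lambda\eta B\theta+3me^{-K}.
\end{equation}

The sum runs over chains with one block, a chain of order $r$ having weight $\rho^r$. Apply Lemma \ref{rotate} to each chain that is not balanced and has order $r<2L$. The first sum in that lemma consists of chains with one more block, and each again receives the weight $\rho$ raised to its order. Repeat this as long as possible. The order increases at each step, so the procedure ends. No chain arises twice, and all lengths are at most $6L+K+1\le2K$. Four kinds of terms remain.

\medskip
{\it Balanced chains.} Let $r_0=1$ if $0\in\A$, and $r_0=2$ otherwise. For each type use Cauchy--Schwarz, (\ref{bessel}) and Lemma \ref{count}(ii). The total is at most
\[
\sum_{r\ge r_0}2^r\rho^r(\Lambda m)^{r/2}\Lambda^{3r}\le\sum_{r\ge r_0}(\Lambda B\sqrt\delta)^r\le\Lambda(B\sqrt\delta)^{r_0}.
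\]

{\it Chains of order at least $2L$.} The same argument with Lemma \ref{count}(i) gives the bound $\sqrt m\sum_{r\ge2L}(\Lambda B\sqrt\delta)^r$, which is at most $1/n$ by (\ref{small}).

\medskip
{\it Terms containing $R_k$.} Fix $k$ and a type of order $r$. For a given $b$, a chain $a$ with $j(a)=|b_1|$ contains $b_1$ or $-b_1$. By Lemma \ref{count}(i) there are at most $2(\Lambda m)^r$ such chains. Cauchy--Schwarz over the pairs $(a,b)$ gives
\[
\rho^r\sum_a\sum_{b:\ b_1=\pm j(a)}|R_k(b)||M(a,b)|\le2\rho^r(\Lambda m)^{r/2}\|R_k\|\Lambda^{3r+k}.
\]
By Lemma \ref{cum}, the sum over types, over $r\ge1$ and over $k\ge2$ is at most $\Lambda\eta B\sqrt\delta$.

\medskip
{\it The errors $2e^{-K}$.} At most $\exp(CL^2)$ chains were expanded, each with weight at most one. As $K=L^3$, these errors add up to at most $1/n$.

\medskip
Combining these bounds with (\ref{start}) and integrating over $s$, we obtain
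\[
|P(Y+n^{-2}G_0\in{\cal E})-P(G+n^{-2}G_0\in{\cal E})|\le\Lambda\{(B\sqrt\delta)^{r_0}+\eta B\theta\}.
\]
By Lemma \ref{reduce}(ii) the same holds for $Y^X$ and $Y^*$, after adding $\Lambda\sqrt{m\tau(B)}$. Every event concerning $(\bar X_n,I_S)$ has the form $\{Y^X\in{\cal E}\}$ with $0\in\A$. Since $\eta\le\Lambda$ and $\sqrt\delta\le\theta$, this proves (i).

Now let $d=0$. Taking $0\notin\A$ gives $r_0=2$, $\theta=\sqrt\delta$ and $\eta\le C\sqrt\delta$. Hence $\TV(I_S,I_S^*)\le\Lambda\{B^2\delta+\sqrt{m\tau(B)}\}$. It remains to compare the Gaussian series with model (\ref{model}).

We have $\sum|k||\gamma(k)|\le C$. So each entry of the covariance matrix of $(\Psi_jY^*_j)_{j\in\A}$ is within $C/n$ of the corresponding entry of ${\rm diag}(f(w_j))$. Also $f\ge c$, because $\chi_tU_t$ is a white noise uncorrelated with $\{V_t\}$. By (F1), passing to the diagonal matrix costs at most $C\delta$, whether or not $0\in\A$. Under the diagonal matrix the mean and the ordinates have exactly the law stated in (ii). \quad q.e.d.

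\section{Log-periodogram regression and further issues}\label{s4}

Total variation does not increase under measurable maps. In the range of Corollary \ref{range}, every statistic computed from $(\bar X_n,I_S)$ therefore has the same limit laws as for Gaussian data, and every test has the same limiting size and power. The statistic may involve a bandwidth, a polynomial degree or a bootstrap quantile chosen from these same quantities. Risks under losses with values in $[0,1]$ agree up to the bound in Theorem \ref{main}. This is uniform over families with common constants, so it applies to minimax and adaptive risks of such procedures as well.

\subsection{Spectral estimation at the origin}

Let $\tilde f(0)$ be the intercept in the least squares regression of $I(w_j)$ on $1$ and $w_j^2$, for $1\le j\le m$. Let $\log\bar f(0)$ be the intercept in the same regression for $\log I(w_j)-E\log E_j$, where $E\log E_j=-0.57721\ldots$. These are the estimators of McElroy and Politis (2022), who analyze the first and study the second by simulation.

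\begin{corollary}\label{quad}
Let Assumptions F and N hold with $d=0$ and $p>18$, and let $f$ have four continuous derivatives near zero. If $m\to\infty$ and $m=O(n^{8/9})$, then
\begin{align*}
\sqrt m\,\Big\{\frac{\tilde f(0)}{f(0)}-1+\frac{f^{(4)}(0)}{280f(0)}\,w_m^4\Big\}&\Longrightarrow N\Big(0,\frac94\Big),\\
\sqrt m\,\Big\{\log\frac{\bar f(0)}{f(0)}+\frac{(\log f)^{(4)}(0)}{280}\,w_m^4\Big\}&\Longrightarrow N\Big(0,\frac94\cdot\frac{\pi^2}6\Big).
\end{align*}
Both statistics are asymptotically independent of $\sqrt n(\bar X_n-\mu)$.
\end{corollary}

\paragraph{Proof of Corollary \ref{quad}.}
By Corollary \ref{range}(ii) we may work in model (\ref{model}), with an independent mean. The intercept has weights $m^{-1}\{k(j/m)+O(1/m)\}$, where $k(x)=(9-15x^2)/4$. These weights reproduce constants and annihilate $w_j^2$ exactly. We have $\int_0^1k^2=9/4$, $\int_0^1x^4k=-3/35$, ${\rm Var}\,E_j=1$ and ${\rm Var}\log E_j=\pi^2/6$. A Taylor expansion gives the bias, and Lindeberg's theorem gives the limit. \quad q.e.d.

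\medskip
The extra factor $\pi^2/6$ is consistent with the weaker performance of the logarithmic estimator in their simulations.

\subsection{Going beyond short memory}

Let $\hat d$ be the slope in the least squares regression of $\log I(w_j)$ on a constant and $-2\log|1-e^{iw_j}|$, for $1\le j\le m$. This is the estimator of Geweke and Porter-Hudak (1983). Suppose that $|1-e^{iw}|^{2d}f(w)$ is continuous and positive, and has three bounded derivatives near zero. Building on Robinson (1995), Hurvich, Deo and Brodsky (1998, Theorem 2) proved for Gaussian series that
\begin{equation}\label{gph}
\sqrt m\,(\hat d-d)\Longrightarrow N(0,\pi^2/24)\qquad\mbox{if }m=o(n^{4/5})\mbox{ and }\log^2n=o(m).
\end{equation}
For non-Gaussian linear processes, Velasco (2000) obtained a limit theorem after tapering the data and pooling adjacent ordinates. Corollary \ref{range}(ii) with $\kappa=4/5$ gives one for the original estimator.

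\begin{corollary}
Let Assumptions F and N hold with $p>2+8/(1-2d_-)$, and let $f$ satisfy the smoothness condition above. Then (\ref{gph}) holds, with no pooling, tapering or trimming.
\end{corollary}

\subsection{What remains open}

For light tails, we have not settled the range between $m=n/(\log n)^{A'}$ and the necessary condition $m=o(n)$. We also do not claim that the moment condition in Corollary \ref{range}(ii) is necessary; four moments may be enough for all $m=o(n)$. Finally, the exponent $A$ produced by the proof is large, so the bounds describe rates and are not numerical guarantees for moderate $n$.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bally, V. and Caramellino, L. (2016). Asymptotic development for the CLT in total variation distance. {\it Bernoulli} 22.

Barbour, A. D. (1986). Asymptotic expansions based on smooth functions in the central limit theorem. {\it Probab. Theory Related Fields} 72.

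Brillinger, D. R. (1981). {\it Time Series: Data Analysis and Theory}. Holden-Day.

Chen, Z.-G. and Hannan, E. J. (1980). The distribution of periodogram ordinates. {\it J. Time Ser. Anal.} 1.

Choudhuri, N., Ghosal, S. and Roy, A. (2004). Contiguity of the Whittle measure for a Gaussian time series. {\it Biometrika} 91.

Davis, R. A. and Mikosch, T. (1999). The maximum of the periodogram of a non-Gaussian sequence. {\it Ann. Probab.} 27.

Devroye, L., Mehrabian, A. and Reddad, T. (2018). The total variation distance between high-dimensional Gaussians. arXiv:1810.08693.

Erd\H os, L., Kr\"uger, T. and Schr\"oder, D. (2019). Random matrices with slow correlation decay. {\it Forum Math. Sigma} 7.

Fan, J. and Kreutzberger, E. (1998). Automatic local smoothing for spectral density estimation. {\it Scand. J. Statist.} 25.

Fa\"y, G., Moulines, E. and Soulier, P. (2002). Nonlinear functionals of the periodogram. {\it J. Time Ser. Anal.} 23.

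Fisher, R. A. (1929). Tests of significance in harmonic analysis. {\it Proc. Roy. Soc. London A} 125.

Franke, J. and H\"ardle, W. (1992). On bootstrapping kernel spectral estimates. {\it Ann. Statist.} 20.

Freedman, D. and Lane, D. (1980). The empirical distribution of Fourier coefficients. {\it Ann. Statist.} 8.

Geweke, J. and Porter-Hudak, S. (1983). The estimation and application of long memory time series models. {\it J. Time Ser. Anal.} 4.

Golubev, G. K., Nussbaum, M. and Zhou, H. H. (2010). Asymptotic equivalence of spectral density estimation and Gaussian white noise. {\it Ann. Statist.} 38.

Hurvich, C. M., Deo, R. and Brodsky, J. (1998). The mean squared error of Geweke and Porter-Hudak's estimator of the memory parameter of a long-memory time series. {\it J. Time Ser. Anal.} 19.

Khorunzhy, A., Khoruzhenko, B. and Pastur, L. (1996). Asymptotic properties of large random matrices with independent entries. {\it J. Math. Phys.} 37.

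Kreiss, J.-P., Leucht, A. and Paparoditis, E. (2024). Gaussian approximation for lag-window estimators and the construction of confidence bands for the spectral density. arXiv:2407.12316.

Lahiri, S. N. (2003). A necessary and sufficient condition for asymptotic independence of discrete Fourier transforms under short- and long-range dependence. {\it Ann. Statist.} 31.

McElroy, T. S. and Politis, D. N. (2022). Estimating the spectral density at frequencies near zero. arXiv:2208.02300.

Nummelin, E. (1978). A splitting technique for Harris recurrent Markov chains. {\it Z. Wahrsch. Verw. Gebiete} 43.

Robinson, P. M. (1995). Log-periodogram regression of time series with long range dependence. {\it Ann. Statist.} 23.

Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-Gaussian concentration. {\it Electron. Commun. Probab.} 18.

Schnelli, K. and Xu, Y. (2022). Convergence rate to the Tracy--Widom laws for the largest eigenvalue of Wigner matrices. {\it Comm. Math. Phys.} 393.

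Shao, X. and Wu, W. B. (2007). Asymptotic spectral theory for nonlinear time series. {\it Ann. Statist.} 35.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. {\it Found. Comput. Math.} 12.

Velasco, C. (2000). Non-Gaussian log-periodogram regression. {\it Econometric Theory} 16.

Wahba, G. (1980). Automatic smoothing of the log periodogram. {\it J. Amer. Statist. Assoc.} 75.

\endgroup
\end{document}
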